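\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable finite sections in the plane]{Stable Finite Sections of Indefinite and Non-Hermitian Matrices in the Plane}
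\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite section method converges for positive definite matrices and can fail for all others. We show that on $\bZ^2$ the failure can be repaired by changing the truncation in a boundary layer of fixed width. Every invertible real symmetric matrix with summable off-diagonal decay has an exhausting sequence of principal submatrices with uniformly bounded inverses. Every invertible complex matrix with such decay has a sequence of square submatrices with the same property. The resulting methods are quasi-optimal in weighted $\ell^p$-spaces. The first statement is false for complex Hermitian matrices, and the second is false in dimension three. The main tool is a theorem on unitary matrices on the line: a localized symmetric unitary matrix becomes invertible when a suitable diagonal matrix of signs is added.
\end{abstract}

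\maketitle

\section{Introduction}

To solve an infinite linear system
\begin{equation}\label{sys}
Ax=b,\qquad A=(a_{kl})_{k,l\in\bZ^d},
\end{equation}
one keeps a finite set $I_n$ of equations and a finite set $J_n$ of unknowns, and solves
\begin{equation}\label{fs}
A_{I_nJ_n}\,x_n=P_{I_n}b .
\end{equation}
Here $A_{IJ}$ is the submatrix with rows $I$ and columns $J$, and $P_I$ is the coordinate projection. The classical \emph{finite section method} takes $I_n=J_n=\{-n,\dots,n\}^d$. If $A$ is invertible on $\ell^2$ and the sets exhaust $\bZ^d$, then $x_n\to x$ for every $b\in\ell^2$ exactly when the sections are \emph{stable}, that is, when $\|A_{I_nJ_n}\inv\|$ is bounded for large $n$.

Positive definite matrices always have stable sections. For these, Gr\"ochenig, Rzeszotnik and Strohmer \cite{GRS} used Banach algebras of matrices with off-diagonal decay to obtain convergence in weighted $\ell^p$-spaces, with rates. They asked how the method must be modified when positivity and symmetry are lost. Their answer was to use more equations than unknowns and to solve a least squares problem; see also \cite{HLP,Lin}. This leaves open whether the method itself, with square submatrices of $A$ and with $I_n=J_n$ in the symmetric case, can be made to work.

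The theory of limit operators \cite{RRS} decides whether a given sequence of sections is stable, but it does not produce a stable one. Passing to a subsequence helps in some cases and not in others \cite{Lin}. On $\bZ$ one can shift the rows to cancel an index \cite{GF,LS}, which removes one obstruction. For indefinite symmetric matrices, stability has been established for particular Schr\"odinger operators on the line \cite{LSo,GGGLU}. In the plane there is an additional difficulty. The boundary of a section is long, and it can carry propagating edge states, which no correction of bounded rank will remove.

In this paper we prove the following results for invertible matrices on $\bZ^2$.

(a) If $A$ is real symmetric, then the finite section method is stable on suitable domains $I_n=J_n$. No definiteness is assumed.

(b) If $A$ is an arbitrary complex matrix, then the unknowns $J_n$ can be prescribed, and there are sets of equations $I_n$ with $|I_n|=|J_n|$ for which the sections are stable.

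(c) In both cases the sets differ from the dilates of a fixed polygon only in a boundary layer of fixed width. For polynomial decay of any order $s>2$ the polygon can be the square. For the whole Gohberg--Baskakov--Sj\"ostrand class, with no weight, almost every triangle works. The error obeys the same estimates as for positive definite matrices.

(d) Statement (a) fails for complex Hermitian band matrices on $\bZ^2$, and (b) fails for band matrices on $\bZ^d$ with $d\ge3$, whatever finite sets are used.

The precise statements are Theorem~\ref{main}, Corollary~\ref{rates} and Theorem~\ref{obs}. The examples in (d) are standard models of topological insulators, and their failure is a form of the bulk--edge correspondence \cite{Kit,PSB,LT}. Result (a) goes in the opposite direction: in the plane, a real symmetric operator always admits a Dirichlet boundary with no edge states near a prescribed energy in a gap. To our knowledge (a) and (b) are new even for periodic band matrices.

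The proof replaces $A$ by a unitary reflection matrix $W$ that lives on the boundary, as in the scattering approach to insulators \cite{FHA}. A choice of boundary points becomes a choice of a diagonal matrix of signs $Z$, and stability means that $W+Z$ is invertible. A choice of maximal volume \cite{GTZ,MP} bounds the entries of $(W+Z)\inv$ but gives no decay. We show that the long-range part of this inverse has finite rank, and that the rank can be lowered by flipping signs at many sites that look alike. These sites are found with Ramsey's theorem. The mechanism is a deterministic relative of localization by products of symplectic matrices \cite{GM}. The proof gives no usable value for the stability constant.

Section~2 recalls the matrix algebras. Section~3 reduces the problem to the boundary, and Section~4 proves the theorem on signs. Section~5 contains the stability theorem and Section~6 the error estimates. Section~7 treats the obstructions, and Section~8 gives an application to Schr\"odinger operators.

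\section{Matrices with Off-Diagonal Decay}

Throughout, $\|\cdot\|$ is the $\ell^2$-norm or the corresponding operator norm. A matrix $B$ is \emph{dominated} by a sequence $\alpha$ on $\bZ^d$ if $|B_{kl}|\le\alpha(k-l)$. We also allow rows and columns indexed by subsets of $\bZ^d\times\{1,2\}$, in which case $k-l$ refers to the components in $\bZ^d$. We use two of the algebras considered in \cite{GRS}.

1. \emph{The Jaffard class} $\cA_s$, $s>d$, consists of the matrices dominated by a multiple of $(1+|k|)^{-s}$.

2. \emph{The Gohberg--Baskakov--Sj\"ostrand class} $\cC_v$ consists of the matrices dominated by some $\alpha$ with $\sum_k\alpha(k)v(k)<\infty$. The weight $v$ is even and submultiplicative, $v(0)=1$, and $v(nk)^{1/n}\to1$ for every $k$.

For $v\equiv1$ we write $\cC$. This algebra contains all the others. Let $\cE$ be the space of dominating sequences of one of these classes. We need the following theorem of Baskakov \cite{Bas}; for the scalar class $\cA_s$ see also \cite{Jaf}.

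\begin{tm}\label{bas}
Let $B$ be a matrix on $\bZ^d$ whose entries are bounded operators on a Hilbert space $\mathcal H$, with $\|B_{kl}\|\le\alpha(k-l)$ for some $\alpha\in\cE$. If $B$ is invertible on $\ell^2(\bZ^d,\mathcal H)$, then $\|(B\inv)_{kl}\|\le\beta(k-l)$ for some $\beta\in\cE$.
\end{tm}

A standard direct sum argument makes this uniform.

\begin{lemma}\label{env}
For $\alpha\in\cE$ and $M>0$ there is $\beta\in\cE$ with the following property. If a finite invertible matrix $B$ is dominated by $\alpha$ and $\|B\inv\|\le M$, then $B\inv$ is dominated by $\beta$.
\end{lemma}

\begin{proof}
Since $B\inv=(B^*B)\inv B^*$ and $\cE$ is closed under convolution, we may assume that the rows and columns of $B$ have the same index set. Extend $B$ by the identity to $\bZ^d\times\{1,2\}$, and form the direct sum of all matrices obtained in this way. It is an invertible matrix on $\bZ^d$ with operator entries, dominated by a multiple of $\alpha+\delta_0$. Apply Theorem~\ref{bas}.
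\end{proof}

\section{Reduction to the Boundary}

A \emph{sign matrix} is a diagonal matrix $Z$ with entries $z_x\in\{1,-1\}$. The next lemma converts the choice of a principal submatrix into the choice of a sign matrix.

\begin{lemma}\label{refl}
Let $T$ be a Hermitian matrix on a finite set $X=X_0\sqcup Y$. Assume that $\|T\|\le a$, and that $\|Tu\|\ge c\|u\|$ for all $u$ supported in $X_0$, where $c>0$. There is a constant $C=C(a,c)$ such that the following hold.

(a) $R=(T+iP_Y)\inv$ exists, $\|R\|\le C$, and $W=\Id-2iR_{YY}$ is unitary.

(b) Let $Z$ be a sign matrix on $Y$ with $W+Z$ invertible, and set $I=X_0\cup\{x\in Y:z_x=1\}$. Then $T_{II}$ is invertible and
\[
\|T_{II}\inv\|\le C\big(1+\|(W+Z)\inv\|\big).
\]
\end{lemma}

\begin{proof}
(a) Let $f=(T+iP_Y)u$. Then
\[
\|P_Yu\|^2=\operatorname{Im}\langle f,u\rangle\le\|f\|\,\|u\|,\qquad
c\|P_{X_0}u\|\le\|f\|+(a+1)\|P_Yu\| .
\]
These inequalities give $\|u\|\le C\|f\|$. The identity $R-R^*=-2iR^*P_YR$ gives $W^*W=\Id$.

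(b) Let $u$ be supported in $I$. Write $Tu=f+p$, where $f=T_{II}u$ and $p$ is supported in $Y\setminus I$. Put $g=p+iP_Yu$, so that $u=R(f+g)$. Then
\[
Wg=g-2iP_Y(u-Rf)=(p-iP_Yu)+2iP_YRf .
\]
By the definition of $I$ we have $p-iP_Yu=-Zg$. Hence $(W+Z)g=2iP_YRf$. This bounds $\|g\|$, and then $\|u\|$, in terms of $\|f\|$.
\end{proof}

Now let $A\in\cC$ be invertible on $\ell^2(\bZ^d)$ and dominated by an even sequence $\alpha\in\ell^1$. Fix $\rho$ with
\[
\sum_{|h|>\rho}\alpha(h)\le c:=\tfrac12\|A\inv\|\inv .
\]
For a finite set $J\subset\bZ^d$ put
\[
J^+=\{k:\dist(k,J)\le\rho\},\qquad J^-=\{k:\dist(k,\bZ^d\setminus J)>\rho\}.
\]
By Schur's test,
\begin{equation}\label{rect}
\|P_{J^+}AP_Ju\|\ge c\|P_Ju\|,\qquad \|P_JA^*P_{J^-}u\|\ge c\|P_{J^-}u\| .
\end{equation}
Thus Lemma~\ref{refl} applies in two ways, with constants independent of $J$.

\textbf{Case I: $A$ is real symmetric.} Take $X=J^+$, $T=A_{J^+J^+}$ and $Y=J^+\setminus J$. Then $R\tp=R$, and so $W\tp=W$. The lemma produces a principal submatrix $A_{II}$ with $J\subseteq I\subseteq J^+$.

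\textbf{Case II: $A$ is arbitrary.} Take
\[
X=(J^+\times\{1\})\cup(J\times\{2\}),\qquad
T=\begin{pmatrix}0&A_{J^+J}\\ (A_{J^+J})^*&0\end{pmatrix},
\]
and $Y=(J^+\setminus J^-)\times\{1\}$. The matrix $\Gamma=\Id\oplus(-\Id)$ satisfies $\Gamma T\Gamma=-T$, whence $\Gamma R\Gamma=-R^*$. Since $\Gamma=\Id$ on $Y$, we get $W^*=W$. The principal submatrix produced by the lemma has off-diagonal blocks $A_{IJ}$ and $(A_{IJ})^*$, with $J^-\subseteq I\subseteq J^+$. If it is invertible, then $A_{IJ}$ is square and invertible, with the same bound for the inverse.

In both cases Lemma~\ref{env}, applied to $T+iP_Y$, gives
\begin{equation}\label{Wdec}
|W_{kl}|\le\beta(k-l),\qquad k,l\in Y,
\end{equation}
where $\beta\in\ell^1$ \emph{does not depend on $J$}. If $A\in\cA_s$, we may take $\beta(h)=K(1+|h|)^{-s}$.

\section{Signs for Unitary Matrices on the Line}

In this section matrices are indexed by subsets of $\bZ$. We write
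\[
|T|_1=\sum_{x,y}|T_{xy}|,\qquad |T|_\infty=\sup_{x,y}|T_{xy}| .
\]
The \emph{cut} $t\in\bZ$ separates $\{x\le t\}$ from $\{x>t\}$, and $P_t$ is the projection onto the first of these sets. Define
\[
\kappa_r(T)=\sup_{t\in\bZ}\ \sum_{x\le t<y,\ y-x\ge r}\big(|T_{xy}|+|T_{yx}|\big).
\]

\begin{definition}
A \emph{modulus} is a nonincreasing function $\omega:\bN\to[0,\infty)$ that tends to zero. A matrix $T$ is \emph{$\omega$-local} if $\kappa_r(T)\le\omega(r)$ for all $r\ge1$. It is \emph{reciprocal} if $T\tp=T$ or $T^*=T$.
\end{definition}

\begin{tm}\label{signs}
For every modulus $\omega$ there is a constant $M$ with the following property. For every reciprocal $\omega$-local unitary matrix $W$ on $\bZ$ there is a sign matrix $Z$ such that $W+Z$ is invertible and $\|(W+Z)\inv\|\le M$.
\end{tm}

\begin{remark}
Reciprocity cannot be omitted. If $W$ is the shift, then $ZW$ is unitarily equivalent to $W$ for every $Z$, and $W+Z$ is never invertible.
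\end{remark}

We begin with two algebraic facts. The first is a version of the maximal volume principle \cite{GTZ,MP}.

\begin{lemma}\label{maxvol}
Let $T$ be a finite reciprocal matrix, and let the sign matrix $Z$ maximize $|\det(T+Z)|$. Then $G=(T+Z)\inv$ exists and $|G|_\infty\le1$.
\end{lemma}

\begin{proof}
The mean of $\det(\Id+ZT)$ over all sign matrices is $1$, so the maximum is at least $1$. Flipping the sign at $x$ multiplies the determinant by $g_x=1-2z_xG_{xx}$. Hence $|g_x|\le1$ and $|G_{xx}|\le1$. Flipping the signs at $x\ne y$ multiplies it by $g_xg_y-4z_xz_yG_{xy}G_{yx}$. Since $G$ is reciprocal, this gives $4|G_{xy}|^2\le2$.
\end{proof}

\begin{lemma}\label{elim}
Let $W$ be reciprocal and unitary, and let $\bZ=B\sqcup E$. Let $Z$ be a sign matrix on $B$ such that $G=(W_{BB}+Z)\inv$ is bounded, and put
\begin{equation}\label{schur}
W'=W_{EE}-W_{EB}GW_{BE}.
\end{equation}

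(a) $W'$ is reciprocal and unitary.

(b) If $Z'$ is a sign matrix on $E$ with $\|(W'+Z')\inv\|\le M$, then
\[
\|(W+Z\oplus Z')\inv\|\le\|G\|+(1+\|G\|)^2M .
\]

(c) The vectors $\psi_y=W_{EB}Ge_y$, $y\in B$, satisfy
\begin{equation}\label{ward}
\langle\psi_y,\psi_{y'}\rangle=z_{y'}G_{y'y}+z_y\overline{G_{yy'}},\qquad y\ne y'.
\end{equation}
\end{lemma}

\begin{proof}
Reciprocity of $W'$ is clear. For $w\in\ell^2(E)$ and $u=-GW_{BE}w$ we have $W(u\oplus w)=(-Zu)\oplus W'w$. So $W'$ is an isometry, and being reciprocal it is unitary. Part (b) is the block inversion formula. For (c), note that $W(Ge_y\oplus0)=(e_y-ZGe_y)\oplus\psi_y$, and that $W$ preserves inner products.
\end{proof}

We say that $W'$ arises from $W$ by \emph{elimination} of $B$. We regard it as a matrix on $\bZ$ by extending it by the identity on $B$. The theorem will be proved by induction on the following quantity.

\begin{definition}
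The cut $t$ has \emph{order at most $q$} for $W$ if there is a matrix $F$ with $\rank F\le q$ and
\[
|P_tW(\Id-P_t)-F|_1\le\tfrac15 .
\]
A reciprocal $\omega$-local unitary matrix has \emph{type $(q,\omega,L)$} if among any $L$ consecutive cuts there is one of order at most $q$.
\end{definition}

\begin{lemma}\label{zero}
If $W$ has type $(0,\omega,L)$, then $\|(W+Z)\inv\|\le2L$ for some sign matrix $Z$.
\end{lemma}

\begin{proof}
The cuts of order $0$ divide $\bZ$ into intervals $X_j$ of length at most $L$. Choose $Z$ on each $X_j$ by Lemma~\ref{maxvol}, and let $G_0$ be the direct sum of the resulting inverses. Then $W+Z=G_0\inv+Q$, where $Q$ consists of the entries joining different intervals. By reciprocity, the absolute values of the entries of $Q$ in the rows $X_j$ sum to at most $2/5$.

Put $\|u\|_\circ=\sup_j\|P_{X_j}u\|_1$. Then $\|G_0u\|_\infty\le\|u\|_\circ$ and $\|Qu\|_\circ\le\frac25\|u\|_\infty$. Therefore the series $\sum_{n\ge0}G_0(-QG_0)^n$ converges to a matrix with absolute row sums at most $2L$. This matrix is reciprocal, so its column sums obey the same bound. It is the inverse of $W+Z$, and Schur's test finishes the proof.
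\end{proof}

The next proposition is the central step. It lowers the order at one place.

\begin{prop}\label{wall}
Given $q\ge1$, $\omega$ and $L$, there is $N\in\bN$ with the following property. For every $W$ of type $(q,\omega,L)$ there is a sign matrix $Z$ on $B=\{1,\dots,N\}$ such that

(i) $G=(W_{BB}+Z)\inv$ exists and $|G|_\infty\le N$, and

(ii) the block of $W'$ with rows $x\le0$ and columns $y>N$ is within distance $1/10$, in the norm $|\cdot|_1$, of a matrix of rank at most $q-1$.
\end{prop}

\begin{proof}
Suppose that for every $N$ there is a counterexample $W$. We suppress the dependence on $N$. Passing to a subsequence, we may assume that these matrices are all symmetric or all Hermitian. Choose $Z$ on $B$ by Lemma~\ref{maxvol}, and extend $G$ by zero to $\bZ$. Then $|G|_\infty\le1$.

Let the subscripts $-$ and $+$ stand for the sets $\{x\le0\}$ and $\{x>N\}$. We identify the second set with $\bN$ by a translation. Put
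\[
U=W_{-B}G,\qquad V=GW_{B+}.
\]

\textbf{Step 1} (A homogeneous limit). Choose cuts $t_1<t_2<\cdots$ in $B$ of order at most $q$, such that their number, their mutual distances, and their distances from $0$ and $N$ all tend to infinity with $N$. Let $\Xi_j=P_{t_j}W-WP_{t_j}$. To each pair $i<j$ attach the following data, where $x$ and $y$ range over $\bZ$:
\begin{gather*}
G(t_i+x,t_j+y),\qquad G(t_i+x,t_i+x),\qquad z_{t_i+x},\\
\Xi_i(t_i+x,t_i+y),\qquad U(\cdot,t_i+x),\qquad V(t_i+x,\cdot).
\end{gather*}
We set $z=1$ outside $B$. The first three items are bounded numbers. Because $W$ is $\omega$-local, the translated matrices $\Xi_i$ lie in a fixed compact subset of $\ell^1(\bZ\times\bZ)$. Because also $|G|_\infty\le1$, the columns of $U$ and the rows of $V$ lie in fixed compact subsets of $\ell^1$. With the product topology, the data therefore lie in a compact metric space that does not depend on $N$.

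Cover this space by finitely many sets of diameter $\varepsilon$, and color each pair by a set containing its data. Apply Ramsey's theorem and let $\varepsilon\to0$. Along a sequence $N\to\infty$ we obtain subfamilies of the cuts, still of unbounded size, whose data converge to one limit, uniformly in the pair $i<j$. Discard the last cut of each subfamily and renumber the others. Denote the limits, in the order listed, by
\[
H_{xy},\quad D_x,\quad \zeta_x,\quad \Xi_{xy},\quad U_\infty(\cdot,x),\quad V_\infty(x,\cdot).
\]
For $i<j$ we also have $G(t_j+x,t_i+y)\to H'_{xy}$, where $H'=H\tp$ in the symmetric case and $H'=H^*$ in the Hermitian case.

\textbf{Step 2} (Identities). Since $P_{t_j}$ commutes with $Z$,
\begin{equation}\label{comm}
G\,\Xi_j\,G=GP_{t_j}-P_{t_j}G .
\end{equation}
Take $j=2$. Evaluate \eqref{comm} with the row near $t_1$ or $t_3$ and the column near $t_1$ or $t_3$. The matrices $G$ have bounded entries and the translates of $\Xi_2$ converge in $\ell^1$, so we may pass to the limit. This gives
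\begin{equation}\label{id1}
H\Xi H=-H,\qquad H'\Xi H'=H',\qquad H\Xi H'=H'\Xi H=0 .
\end{equation}

Next multiply \eqref{comm} by $W_{-B}$ on the left, by $W_{B+}$ on the right, or by both. The matrices $W_{-B}(\Id-P_{t_2})$, $P_{t_2}W_{B+}$ and $W_{-+}$ tend to zero in $|\cdot|_1$. Evaluating the first product at columns near $t_3$ and the second at rows near $t_1$, we obtain
\begin{equation}\label{id2}
U_\infty=-U_\infty\Xi H,\qquad V_\infty=-H\Xi V_\infty .
\end{equation}
The third product shows that
\begin{equation}\label{id3}
W'_{-+}\longrightarrow U_\infty\Xi V_\infty\qquad\text{in }|\cdot|_1 .
\end{equation}

\textbf{Step 3} (The rank of $H$). Regard $H$ and $H'$ as maps $\ell^1\to\ell^\infty$, and $\Xi$ as a map $\ell^\infty\to\ell^1$. By \eqref{id1}, the sum $\mathcal N=\ran H+\ran H'$ is direct, and $(H'-H)\Xi$ is the identity on $\mathcal N$.

The cuts have order at most $q$ and $W$ is reciprocal. Hence $\Xi=F+Q$ with $\rank F\le2q$ and $|Q|_1<1/2$. If $f\in\mathcal N$ and $Ff=0$, then
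\[
\|f\|_\infty=\|(H'-H)Qf\|_\infty\le2|Q|_1\|f\|_\infty ,
\]
so $f=0$. Thus $\dim\mathcal N\le2q$. Since $H$ and $H'$ have the same rank, $\rank H\le q$.

\textbf{Step 4} (A site that reflects). If $U_\infty=0$, then $W'_{-+}\to0$ by \eqref{id3}. In that case $Z$ itself satisfies (i) and (ii) for large $N$, a contradiction. So fix $x$ with $U_\infty e_x\ne0$, and put $c=H_{xx}$.

Apply \eqref{ward} to $y=t_1+x$ and $y'=t_2+x$. The left part of $\psi_y$ is a column of $U$. Its right part is a row of $V$, or the conjugate of that row. In the limit,
\[
\zeta_x\big(H'_{xx}+\overline{H_{xx}}\big)=\|U_\infty e_x\|^2+\|e_x\tp V_\infty\|^2>0 .
\]
In the symmetric case $H'_{xx}=c$, and this says that $\operatorname{Re}c\ne0$. In the Hermitian case $H'_{xx}=\bar c$, and it says that $c$ is real and nonzero. In both cases
\begin{equation}\label{key}
H'_{xx}=H_{xx}=c\ne0 .
\end{equation}

\textbf{Step 5} (Flipping signs). Fix $\mu\in\bN$ and let $S=\{t_1+x,\dots,t_\mu+x\}$. For large $N$ all signs on $S$ equal $\zeta_x$. Flip them. By the Woodbury formula, $G$ is replaced by
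\[
\widetilde G=G-G_{BS}\Lambda\inv G_{SB},\qquad \Lambda=G_{SS}-\tfrac12\zeta_x\Id ,
\]
provided that $\Lambda$ is invertible. By \eqref{key},
\[
\Lambda\longrightarrow\Lambda_\infty=c_0\Id+c\,\mathbf 1\mathbf 1\tp,\qquad c_0=D_x-\tfrac12\zeta_x-c ,
\]
where $\mathbf 1$ is the vector of $\mu$ ones. If $c_0=0$, take $\mu=1$. Otherwise take $\mu$ large. In either case $\Lambda_\infty$ is invertible, and
\[
\gamma:=\mathbf 1\tp\Lambda_\infty\inv\mathbf 1=\frac{\mu}{c_0+\mu c}
\]
is as close to $1/c$ as we wish. For this fixed $\mu$, the quantity $|\widetilde G|_\infty$ stays bounded as $N\to\infty$. So (i) holds for large $N$.

The block in (ii) becomes $W'_{-+}+U_{-S}\Lambda\inv V_{S+}$. By \eqref{id2} and \eqref{id3} it converges in $|\cdot|_1$ to
\[
U_\infty\Xi V_\infty+\gamma\,U_\infty e_xe_x\tp V_\infty
=-U_\infty\Xi\big(H-\gamma He_xe_x\tp H\big)\Xi V_\infty .
\]
For $\gamma=1/c$ the matrix in parentheses has rank $\rank H-1\le q-1$. Hence (ii) holds once $\mu$ is suitably fixed and $N$ is large. This is a contradiction.
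\end{proof}

We now perform this operation at regularly spaced places.

\begin{lemma}\label{par}
Given $q\ge1$, $\omega$ and $L$, there are a modulus $\omega'$ and constants $L'$ and $K$ with the following property. Every $W$ of type $(q,\omega,L)$ admits an elimination with $\|G\|\le2K$ such that $W'$ has type $(q-1,\omega',L')$.
\end{lemma}

\begin{proof}
Let $\|T\|_{\mathrm S}$ be the supremum of the absolute row and column sums of $T$, and put $\|T\|_*=\|T\|_{\mathrm S}+\kappa_1(T)$. This norm dominates $\|T\|$ and does not increase when entries are deleted. It is submultiplicative, because $\kappa_1(T)=\sup_t|[P_t,T]|_1$ and commutators obey the Leibniz rule. The part of $T$ with $|x-y|\ge r$ has $*$-norm at most $3\kappa_r(T)$. In particular $\|W\|_*\le1+3\omega(1)$.

Take $N$ from Proposition~\ref{wall}. For $L'>N$ put $B_j=jL'+\{1,\dots,N\}$ and $B=\bigcup_{j\in\bZ}B_j$. Apply the proposition to the translates of $W$ to choose signs on each $B_j$. Let $G_j$ be the corresponding inverse, and let $G_0=\bigoplus_jG_j$. Then $\|G_0\|_*\le K:=2N^3$.

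We have $W_{BB}+Z=G_0\inv+Q$, where $\|Q\|_*\le3\varepsilon$ and $\varepsilon=\omega(L'-N)$. If $6\varepsilon K\le1$, then
\[
G=\sum_{n\ge0}G_0(-QG_0)^n,\qquad \|G\|_*\le2K,\qquad \|G-G_0\|_*\le6\varepsilon K^2 .
\]
Up to an error $O(\varepsilon)$ in the $*$-norm, $W'$ therefore equals
\[
W_{EE}-\sum_iW_{EB_i}G_iW_{B_iE}.
\]
Here and below the constants do not depend on $L'$.

Consider the block of this matrix at the cut $jL'$. A term with $i\ne j$ contributes only through entries of $W$ that cross this cut and have length at least $L'-N$. All these terms together contribute at most $2\|W\|_{\mathrm S}K\varepsilon$ in $|\cdot|_1$. What remains is the block in Proposition~\ref{wall}(ii), with some rows and columns deleted. So for $L'$ large enough every cut $jL'$ has order at most $q-1$ for $W'$. Fix such an $L'$.

Finally, truncate the series for $G$, and replace $W$ and $Q$ by their truncations to a band. This shows that for each $\delta>0$ the matrix $W'$ is within $\delta$, in the $*$-norm, of a band matrix whose width depends only on $\delta$, $\omega$ and $N$. Hence $W'$ is $\omega'$-local for a modulus $\omega'$ independent of $W$.
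\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
Choose $q$ with $\omega(q)\le1/5$. The entries of $P_tW(\Id-P_t)$ with $y-x<q$ lie in fewer than $q$ rows. So $W$ has type $(q,\omega,1)$. Apply Lemma~\ref{par} $q$ times, and then Lemma~\ref{zero}. Undo the eliminations with Lemma~\ref{elim}(b), discarding at each stage the direct summand on which $W'$ was extended by the identity. All constants depend only on $\omega$.
\end{proof}

\section{Stable Finite Sections in the Plane}

Let $\Omega\subset\bR^2$ be a convex polygon with $0$ in its interior, and put $J_n=n\Omega\cap\bZ^2$. The sets $J_n^\pm$ are defined as in Section~3, with a width $\rho$ that depends only on $A$.

\begin{tm}\label{main}
Let $A$ be invertible on $\ell^2(\bZ^2)$. Assume one of the following conditions.
\begin{itemize}
\item[(i)] $A\in\cA_s$ for some $s>2$, and $\Omega$ is arbitrary.
\item[(ii)] $A\in\cC$, no two sides of $\Omega$ are parallel, and the normals of the sides avoid a certain null set of directions that depends only on $A$.
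\end{itemize}
Then the following hold.

(a) If $A$ is real symmetric, there are sets $I_n$ with $J_n\subseteq I_n\subseteq J_n^+$ and
\[
\sup_n\|A_{I_nI_n}\inv\|<\infty .
\]

(b) For arbitrary $A$ there are sets $I_n$ with $J_n^-\subseteq I_n\subseteq J_n^+$, $|I_n|=|J_n|$ and
\[
\sup_n\|A_{I_nJ_n}\inv\|<\infty .
\]
\end{tm}

\begin{proof}
\textbf{Step 1.} Apply Section~3 with $J=J_n$, using Case I for (a) and Case II for (b). This gives a reciprocal unitary matrix $W$ on a set $Y$, satisfying \eqref{Wdec}. Every point of $Y$ is within $\rho$ of the boundary of $n\Omega$. So $Y$ is covered by strips of width $2\rho$, one along each side.

Fix a unit vector $\xi$ that is not normal to any side. There is a constant $N$, independent of $n$, such that every slab $\{a\le\langle k,\xi\rangle\le a+w\}$ contains at most $N(1+w)$ points of $Y$. Number the points of $Y$ consecutively in order of increasing $\langle k,\xi\rangle$, and extend $W$ by the identity to $\bZ$. If the numbers of $k$ and $l$ differ by $j$, then
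\begin{equation}\label{enum}
1+|k-l|\ge j/N .
\end{equation}
By Theorem~\ref{signs} and Lemma~\ref{refl}, it suffices to find a modulus $\omega$, independent of $n$, for which $W$ is $\omega$-local.

\textbf{Step 2.} Assume (i). A cut separates at most $2j$ ordered pairs whose numbers differ by $j$. By \eqref{Wdec} and \eqref{enum},
\[
\kappa_r(W)\le2KN^s\sum_{j\ge r}j^{1-s},
\]
and this is a modulus because $s>2$.

\textbf{Step 3.} Assume (ii). For a unit vector $\nu$ let $\Sigma_\nu=\{h\in\bZ^2:|\langle h,\nu\rangle|\le2\rho\}$. A fixed $h\ne0$ belongs to $\Sigma_\nu$ for a proportion at most $2\rho/|h|$ of all directions $\nu$. Since $\beta\in\ell^1$, integration over $\nu$ shows that
\begin{equation}\label{dir}
\sum_{h\in\Sigma_\nu}|h|\,\beta(h)<\infty\qquad\text{for almost every }\nu .
\end{equation}
The null set in (ii) is the set of directions where \eqref{dir} fails. It does not depend on $\Omega$, because $\beta$ and $\rho$ do not.

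Fix a cut and a vector $h$. We count the points $l\in Y$ such that $l+h\in Y$ and the cut separates $l$ from $l+h$. If these two points lie in the strips of different sides, then $l$ lies in the intersection of two transversal strips. This leaves a bounded number of possibilities. If they lie in the strip of one side, with normal $\nu$, then $h\in\Sigma_\nu$, and $l$ lies in a slab of width $2|h|$ around the cut. Consequently
\[
\kappa_r(W)\le C\sum_{1+|h|\ge r/N}\beta(h)\Big(1+|h|\sum_\nu\chi_{\Sigma_\nu}(h)\Big),
\]
where $\nu$ runs over the normals of $\Omega$. By \eqref{dir} the right side is a modulus.
\end{proof}

\begin{remark}
For a suitable fixed $L$ we have $J_n^+\subseteq J_{n+L}^-$. Along $n\in L\bN$ the sets $I_n$ are therefore nested. Part (b) then says that a single renumbering of the equations in \eqref{sys} makes the finite section method stable.
\end{remark}

\begin{remark}
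In any dimension, Lemma~\ref{maxvol} alone gives $\|(W+Z)\inv\|\le|Y|$. For cubes this yields sections as in (a) and (b) whose inverses have norm $O(n^{d-1})$. For $d=1$ this is the elementary one-dimensional counterpart of Theorem~\ref{main}. For $d=2$ the theorem replaces linear growth by a constant.
\end{remark}

\section{Quantitative Estimates}

A positive weight $m$ is \emph{$v$-moderate} if $m(k+l)\le Cv(l)m(k)$. By Young's inequality, matrices dominated by a fixed sequence in $\ell^1_v$ are uniformly bounded on $\ell^p_m$ for $1\le p\le\infty$.

\begin{cor}\label{rates}
Let $A$ and $\Omega$ be as in Theorem~\ref{main}. Let $x=A\inv b$, and let $x_n$ be the solution of the finite system provided by part (a) or part (b) of that theorem.

(a) If $A\in\cC_v$, $m$ is $v$-moderate and $b\in\ell^p_m$, then
\[
\|x-x_n\|_{\ell^p_m}\le C\,\|x-P_{J_n}x\|_{\ell^p_m}.
\]
In particular $x_n\to x$ in $\ell^p_m$ when $p<\infty$.

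(b) If $A\in\cA_s$ and $|b_k|\le(1+|k|)^{-s}$, then $\|x-x_n\|_2\le Cn^{1-s}$.
\end{cor}

\begin{proof}
Let $I$ and $J$ be the sets of equations and unknowns, so that $J\supseteq J_n$. Then
\[
x_n-P_Jx=A_{IJ}\inv P_IA\,(x-P_Jx).
\]
By Theorem~\ref{main} and Lemma~\ref{env}, all the matrices $A_{IJ}\inv$ are dominated by one sequence in $\ell^1_v$. By Theorem~\ref{bas}, $x\in\ell^p_m$. This proves (a).

In (b), Theorem~\ref{bas} gives $|x_k|\le C(1+|k|)^{-s}$. Hence $\|x-P_{J_n}x\|_2\le Cn^{1-s}$, and (a) applies with $p=2$ and $v=m=1$.
\end{proof}

The rate in (b) is the rate $n^{-s+d/2}$ obtained in \cite{GRS} for positive definite matrices.

\section{Topological Obstructions}

We now show that neither the reality assumption in Theorem~\ref{main}(a) nor the restriction on the dimension in Theorem~\ref{main}(b) can be removed. Such obstructions are well known \cite{PSB,LT}. We include a short proof for arbitrary finite sets, using trace formulas of the kind introduced in \cite[Appendix C]{Kit}.

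A sequence of sets \emph{exhausts} $\bZ^d$ if each point belongs to all but finitely many of them. We put $\|B\inv\|=\infty$ when $B$ is not invertible.

\begin{tm}\label{obs}
(a) There is an invertible Hermitian band matrix $A$ on $\bZ^2$ such that $\|A_{I_nI_n}\inv\|\to\infty$ for every exhausting sequence of finite sets $I_n$.

(b) For each $d\ge3$ there is an invertible band matrix $A$ on $\bZ^d$ such that $\|A_{I_nJ_n}\inv\|\to\infty$ for all exhausting sequences of finite sets $I_n$ and $J_n$.
\end{tm}

\begin{proof}
We use Laurent operators with $2\times2$ blocks $\hat a(k-l)$ and symbol $a(\theta)=\sum_u\hat a(u)e^{iu\cdot\theta}$. They become scalar band matrices when the two components are interleaved along the first coordinate. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $h_j$ be multiplication by the indicator of $\{k_j\ge0\}$.

\textbf{Step 1} (A limit of traces). Take finitely many sequences of finite matrices, extended by zero. Assume that each sequence is bounded in every $\cA_s$ and converges entrywise to a block Laurent operator. Form their product, with $d$ different factors replaced by their commutators with $h_1,\dots,h_d$, each $h_j$ being used once. We claim that the trace of this product converges to the mean over $\bT^d$ of the trace of the corresponding product of symbols, with $[h_j,\cdot]$ replaced by $-i\partial_j$.

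Indeed, the trace is a sum over closed paths in $\bZ^d$, which we group into classes of translates. At a step $u$, the commutator with $h_j$ contributes the factor $h_j(k+u)-h_j(k)$. This factor depends only on $k_j$, is nonzero for $|u_j|$ values of $k_j$, and has sum $u_j$. So the number of nonzero terms in each class is at most polynomial in the lengths of the steps. Dominated convergence proves the claim.

\textbf{Step 2} (Proof of (a)). Let
\[
a(\theta)=\sin\theta_1\,\sigma_1+\sin\theta_2\,\sigma_2+(1-\cos\theta_1-\cos\theta_2)\,\sigma_3 .
\]
The coefficient vector never vanishes, so $A$ is invertible. Normalizing this vector gives a map $\bT^2\to S^2$. The south pole is a regular value with the single preimage $0$, so the degree is $\pm1$. For the negative spectral projection $p(\theta)$ of $a(\theta)$, the integral $\int\tr\big(p[\partial_1p,\partial_2p]\big)\,d\theta$ is a nonzero multiple of this degree.

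Suppose that the sections are stable along a subsequence, and let $F_n$ be their negative spectral projections. These are given by resolvent integrals over a fixed contour, on which the resolvents are uniformly bounded. The resolvents converge strongly to those of $A$, since they invert $A-\lambda$ exactly on any finitely supported vector for large $n$. Together with Lemma~\ref{env}, this shows that Step~1 applies to $F_n$, with limit symbol $p$. But in finite dimensions
\[
\tr\big(F_n\big[[h_1,F_n],[h_2,F_n]\big]\big)=\tr\,[F_nh_1F_n,\,F_nh_2F_n]=0 .
\]
Thus the integral vanishes, a contradiction.

\textbf{Step 3} (Proof of (b)). For $d=3$ let
\[
a(\theta)=\Big(2-\sum_{j=1}^3\cos\theta_j\Big)\Id+i\sum_{j=1}^3\sin\theta_j\,\sigma_j .
\]
This is a positive function times a map $\bT^3\to SU(2)$, so $A$ is invertible. The map has the regular value $-\Id$ with the single preimage $0$, so its degree is $\pm1$. The integral
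\[
\int\tr\big(a\inv\partial_1a\,[a\inv\partial_2a,\,a\inv\partial_3a]\big)\,d\theta
\]
is unchanged by the positive factor, and is a nonzero multiple of the degree.

Suppose that $B_n=A_{I_nJ_n}$ is stable along a subsequence. As before, Step~1 applies to $B_n$ and $B_n\inv$, with limit symbols $a$ and $a\inv$. Put
\[
Y_j=B_n\inv[h_j,B_n]=B_n\inv h_jB_n-h_j .
\]
The trilinear form $\tr(X_1[X_2,X_3])$ vanishes whenever two of its arguments commute. The $h_j$ commute with each other, and so do the $B_n\inv h_jB_n$. Hence all eight terms in the expansion of $\tr(Y_1[Y_2,Y_3])$ vanish. By Step~1 the integral is zero, a contradiction.

For $d>3$ take the direct sum of copies of this matrix, indexed by $\bZ^{d-3}$. An invertible section of a direct sum is a direct sum of invertible sections, so the central copy gives the conclusion.
\end{proof}

\section{An Example from Quantum Physics}

Consider the discrete Schr\"odinger operator $\mathcal S=-\Delta+V$ on $\ell^2(\bZ^2)$, with a bounded real potential $V$. Its principal sections are its Dirichlet restrictions. These can have eigenvalues inside the spectral gaps of $\mathcal S$, a phenomenon known as spectral pollution. If $V$ depends only on $k_1$, for instance, then the section on a square is a Kronecker sum. Each eigenvalue $\lambda$ of the one-dimensional section then produces eigenvalues that fill $[\lambda,\lambda+4]$ more and more densely. Theorem~\ref{main}(a), applied to $\mathcal S-E$, shows that a suitably rough boundary avoids this near any given energy $E$ in a gap.

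\begin{cor}
Let $V$ be any bounded real potential on $\bZ^2$, and let $E\in\bR\setminus\sigma(\mathcal S)$. There are $\delta>0$, $\rho\in\bN$, and sets
\[
\{-n,\dots,n\}^2\subseteq I_n\subseteq\{-n-\rho,\dots,n+\rho\}^2
\]
such that no Dirichlet restriction $\mathcal S_{I_nI_n}$ has an eigenvalue in $(E-\delta,E+\delta)$.
\end{cor}

No periodicity or ergodicity of $V$ is needed. The domains depend on $E$, and we do not claim that they clear the whole gap.

Three questions remain open. Our argument needs a summable dominating sequence, so it does not cover the Schur classes of \cite{GRS} in general, nor all band-dominated operators. We do not know whether Theorem~\ref{main}(a) holds for real symmetric matrices on $\bZ^3$. Finally, we have no characterization of the complex Hermitian matrices on $\bZ^2$ that admit stable principal sections. Vanishing of the Chern number is not enough, as the direct sum of the matrix in Theorem~\ref{obs}(a) and its complex conjugate shows.

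\end{document}
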